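\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\con}{con}
\newcommand{\entry}[1]{\par\medskip\noindent #1:\ }

\title{Short proofs for the inducibility of some oriented graphs\\ on four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\.zyk, Grzesik, and Kielak determined or closely estimated the inducibility of every oriented graph on four vertices. We give elementary proofs of six of their exact values. In particular, we replace two flag algebra computations and the longest argument of their paper by proofs of at most a page each. Our treatment of their table is partial: two further computer-assisted values are recovered only for restricted host graphs, and one such value and the non-sharp estimates are not recovered.
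\end{abstract}

\section{Introduction}

Let $H$ and $G$ be oriented graphs, and let $N(H,G)$ count the vertex sets of $G$ that induce a copy of $H$. If $H$ has $k$ vertices, its \emph{inducibility} is
\[
I(H)=\lim_{n\to\infty}\ \max_{|V(G)|=n} N(H,G)\Big/\binom nk .
\]
For undirected graphs this parameter goes back to Pippenger and Golumbic~\cite{PG}, and Brown and Sidorenko~\cite{BS} studied it for complete bipartite graphs by symmetrization. In the oriented setting, Sperfeld~\cite{Sp} considered small graphs, Huang~\cite{Hu} settled directed stars, and Hu, Ma, Norin, and Wu~\cite{HMNW} settled the other oriented stars with seven or more vertices. Burke, Lidick\'y, Pfender, and Phillips~\cite{BLPP} dealt with the tournaments on four vertices.

The main result of Bo\.zyk, Grzesik, and Kielak~\cite{BGK} is a table with 30 rows, one for each oriented graph on four vertices up to reversal of all arcs. We write $H_i$ for the graph in row $i$. Twelve rows contain bounds that do not meet, and ten contain values that are trivial or are taken from other work. The remaining eight exact values are proved in~\cite{BGK}: rows 8, 10, 11, 14, and 21 by computer calculations in Razborov's flag algebras~\cite{Raz}, and rows 24, 25, and 29 by hand. According to~\cite{BGK}, row 14 is also settled in the manuscript~\cite{HLPV}, which we have not seen.

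We prove the following without a computer and without quoting any result on inducibility.

\begin{thm}\label{thm:main}
The graphs listed in Table~\ref{tab} satisfy
\[
I(H_{11})=\tfrac18,\quad I(H_{12})=\tfrac12,\quad I(H_{14})=\tfrac3{16},\quad
I(H_{24})=\tfrac38,\quad I(H_{25})=\tfrac49,\quad I(H_{29})=\tfrac12 .
\]
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|l|}
\hline
Id & Arcs & Value & Upper bound in \cite{BGK} & Hosts covered here\\\hline
11 & $12,23,31$ & $1/8$ & computer & all\\
12 & $12,23,13$ & $1/2$ & deduced from \cite{BS} & all\\
14 & $12,23,34,14$ & $3/16$ & computer & all\\
24 & $12,13,14,23,24$ & $3/8$ & exchange arguments & all\\
25 & $13,23,34,41,42$ & $4/9$ & counting & all\\
29 & $12,23,34,41,13,24$ & $1/2$ & counting & all\\\hline
8 & $12,32,34$ & $81/512$ & computer & sources and sinks only\\
10 & $12,13,41$ & $81/400$ & computer & triangle-free\\\hline
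\end{tabular}
\caption{The graphs considered, on the vertex set $\{1,2,3,4\}$.}\label{tab}
\end{table}

Our contribution lies in the upper bounds for $H_{11}$, $H_{14}$, and $H_{24}$. They start from the standard fact that, after the vertex weights are optimized, every vertex lies in the same proportion of copies. One may then count the copies at a convenient vertex. For $H_{11}$ we pass to an undirected problem and take a vertex of maximum degree. For $H_{14}$ any vertex of degree at most $1/2$ will do, and the Cauchy--Schwarz inequality handles the case where there is none. For $H_{24}$ we take the median vertex of a transitive tournament, which makes the exchange arguments of~\cite{BGK} unnecessary. The value for $H_{12}$ is a by-product. The proofs for $H_{25}$ and $H_{29}$ were already short, and we only restate them. All constructions are taken from~\cite{BGK}.

Theorem~\ref{thm:main} falls short of the whole table of~\cite{BGK}. For rows 8 and 10 we obtain the sharp constant only within a class of host graphs that contains the extremal construction. We have no new proof for row 21 or for the twelve non-sharp rows.

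Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:graphs} proves Theorem~\ref{thm:main}, and Section~\ref{sec:restricted} contains the two restricted results.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighting} of a finite oriented graph $G$ is a probability measure $\mu$ on $V=V(G)$. From now on $|X|$ denotes the weight of a set $X\subseteq V^k$ in the product measure, and integrals are finite sums with respect to this measure.

Let $N^+(v)$ and $N^-(v)$ be the out- and in-neighborhood of $v$, and put $N(v)=N^+(v)\cup N^-(v)$ and $M(v)=V\setminus N(v)$. In particular, \emph{every vertex is a non-neighbor of itself}. The weights of these four sets are $d^+(v)$, $d^-(v)$, $d(v)$, and $d'(v)$, respectively. For $X\subseteq V$ we write $n_X(v)=|X\cap M(v)|$.

A tuple $(v_1,\dots,v_k)$ of vertices, not necessarily distinct, \emph{spans} the oriented graph on $\{1,\dots,k\}$ in which $i\to j$ exactly when $v_i\to v_j$. The \emph{sample} is the graph spanned by four independent vertices $v_1,\dots,v_4$ with distribution $\mu$. For a graph or a family of graphs $\mathcal H$, let $p(\mathcal H)$ be the probability that the sample is isomorphic to a member of $\mathcal H$, and let $p(\mathcal H\mid v)$ be this probability given $v_1=v$. The uniform weighting of an $n$-vertex graph has $p(H)\ge 24N(H,G)/n^4$. Hence an upper bound on $p(H)$ for all weighted graphs is an upper bound on $I(H)$.

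For fixed $G$ and $\mathcal H$, call a weighting \emph{optimal} if it maximizes $p(\mathcal H)$. One exists by compactness. Having chosen it, we always delete the vertices of weight zero.

\begin{lem}\label{lem:lagrange}
If a homogeneous polynomial $f$ of degree $4$ attains its maximum over the probability simplex at $x$, then $\partial_i f(x)=4f(x)$ whenever $x_i>0$. In particular, an optimal weighting satisfies $p(\mathcal H\mid v)=p(\mathcal H)$ for every vertex $v$.
\end{lem}

\begin{proof}
The partial derivatives at positive coordinates are equal, since otherwise moving weight between two such coordinates would increase $f$. Euler's identity $\sum_i x_i\partial_i f=4f$ gives their common value. Finally, $\partial p(\mathcal H)/\partial\mu(v)=4p(\mathcal H\mid v)$.
\end{proof}

The next lemma is a form of the classical count of directed triangles by degrees~\cite{KB}. For $X\subseteq V$, let $\cyc(X)$ and $\con(X)$ be the weights of the triples in $X^3$ that span a directed triangle and a weakly connected graph, respectively.

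\begin{lem}\label{lem:cyc}
Every $X\subseteq V$ satisfies $4\cyc(X)\le\con(X)$.
\end{lem}

\begin{proof}
Let $s(x,y)$ be $1$ if $x\to y$, $-1$ if $y\to x$, and $0$ otherwise. The function
\[
g(x,y,z)=s(x,y)s(x,z)+s(y,x)s(y,z)+s(z,x)s(z,y)
\]
equals $-3$ on directed triangles, is at most $1$ on the other connected triples, and vanishes on disconnected triples. Therefore
\[
\con(X)-4\cyc(X)\ge\int_{X^3}g=3\int_X\Big(\int_X s(x,y)\,dy\Big)^2dx\ge0.\qedhere
\]
\end{proof}

\section{Graphs}\label{sec:graphs}

\subsection{Graph 11}

\entry{Graph} a directed triangle and an isolated vertex.
\entry{Upper bound} $1/8$.

\begin{proof}
Let $\mathcal J$ be the family of oriented graphs on four vertices with exactly one isolated vertex. By Lemma~\ref{lem:cyc},
\[
p(H_{11})=4\int_V\cyc(M(w))\,dw\le\int_V\con(M(w))\,dw=\tfrac14\,p(\mathcal J).
\]
So the bound follows from the claim below, in which orientations play no role.
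\end{proof}

\begin{clm}\label{clm:iso}
Every weighted graph satisfies $p(\mathcal J)\le1/2$.
\end{clm}

\begin{proof}
Take an optimal weighting for $\mathcal J$ and a vertex $v$ with the largest degree $d=d(v)$. We may assume $d>0$. Put $M=M(v)$ and $c=|M|=1-d$, and let $D$ be the weight of the disconnected triples in $M^3$. Each $y\in N(v)$ splits $M$ into $P_y=M\cap N(y)$ and $Q_y=M\setminus N(y)$.

Consider a sample in $\mathcal J$ with $v_1=v$. There are three cases.
\begin{itemize}
\item The vertex $v$ is isolated. Then the other entries form a connected triple in $M$.
\item It has two neighbors $y,y'$. Then the isolated entry lies in $Q_y$.
\item It has one neighbor $y$. Then the third non-isolated entry $z$ lies in $P_y$, and the isolated entry is a non-neighbor of $z$ in $Q_y$.
\end{itemize}
Accounting for the positions of the entries, Lemma~\ref{lem:lagrange} gives
\[
p(\mathcal J)=p(\mathcal J\mid v)\le c^3-D+\int_{N(v)}\Big(3d\,|Q_y|+6\int_{P_y}n_{Q_y}\Big)\,dy .
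\]
Fix $y\in N(v)$ maximizing the integrand, and write $P=P_y$ and $Q=Q_y$. Counting disconnected triples with exactly one, two, and no entries in $P$, we get
\[
D\ge3\int_P n_Q^2+3\int_Q n_P^2+\int_Q n_Q^2 .
\]
Since $6dn_Q-3n_Q^2\le3d^2$, it follows that
\begin{align*}
p(\mathcal J)&\le c^3+3d^2|Q|+\int_P\big(6dn_Q-3n_Q^2\big)-\int_Q\big(3n_P^2+n_Q^2\big)\\
&\le c^3+3cd^2-\frac12\int_Q(n_P+n_Q)^2
=\frac12+\frac12\Big((c-d)^3-\int_Q n_M^2\Big).
\end{align*}
If $c\le d$, we are done. If $c>d$, the maximality of $d$ gives $n_M(u)\ge c-d>0$ for every vertex $u$. In particular $|Q|=n_M(y)\ge c-d$, and so $\int_Q n_M^2\ge(c-d)^3$.
\end{proof}

\entry{Lower bound} $1/8$.
\entry{Construction} two disjoint regular tournaments, each on $m$ vertices with $m$ odd. Each has $\binom m3-m\binom{(m-1)/2}{2}=(m^3-m)/24$ directed triangles, so there are $m(m^3-m)/12=(\frac18+o(1))\binom{2m}4$ copies.

\subsection{Graph 12}

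\entry{Graph} a transitive triangle and an isolated vertex.
\entry{Upper bound} $1/2$, by Claim~\ref{clm:iso}, because $H_{12}\in\mathcal J$.
\entry{Lower bound} $1/2$.
\entry{Construction} two disjoint transitive tournaments of equal order. Every set with three vertices in one and one vertex in the other is a copy.

\subsection{Graph 14}

\entry{Graph} the $4$-cycle with an odd number of arcs in each direction around the cycle.
\entry{Upper bound} $3/16$.

\begin{proof}
Take an optimal weighting, and let $F\subseteq V^2$ be the set of non-adjacent pairs. For $e=(x,z)\in F$, put $t(e)=|N(x)\cap N(z)|$. Let $P_e$ consist of the vertices $y$ with $x\to y\to z$ or $z\to y\to x$, and let $Q_e$ consist of the other common neighbors of $x$ and $z$. An induced $4$-cycle with diagonal $e$ is a copy of $H_{14}$ exactly when its other diagonal has one end in $P_e$ and one in $Q_e$. Thus, with $R_e=F\cap(P_e\times Q_e)$ and $m(e)=|R_e|$,
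\[
p(H_{14}\mid x)=6\int_{M(x)}m(x,z)\,dz,\qquad p(H_{14})=6\int_F m .
\]

Suppose that some vertex $x$ has degree $d\le1/2$. Then $m(e)\le|P_e||Q_e|\le d^2/4$ for every $e=(x,z)\in F$, and Lemma~\ref{lem:lagrange} gives $p(H_{14})\le\frac32d^2(1-d)\le\frac3{16}$.

Otherwise $|F|<1/2$, and it suffices to show that $\int_F m\le|F|/16$. Fix $e$ with $m(e)>0$, and write $P=P_e$ and $Q=Q_e$. For $(y,w)\in R_e$ the sets $Q\cap M(y)$, $P\cap M(w)$, and $N(y)\cap N(w)$ are pairwise disjoint, so
\[
n_Q(y)+n_P(w)+t(y,w)\le1 .
\]
We integrate this over $R_e$. As $\int_Pn_Q=\int_Qn_P=m(e)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:c4}
m(e)-\int_{R_e}t\ \ge\ \int_Pn_Q^2+\int_Qn_P^2\ \ge\ \frac{m(e)^2}{|P|}+\frac{m(e)^2}{|Q|}\ \ge\ \frac{4m(e)^2}{t(e)} .
\end{equation}
Let $\mathcal C$ be the set of pairs $(e,e')\in F^2$ that form the two diagonals of a copy of $H_{14}$. It is invariant under exchanging $e$ and $e'$, and hence
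\[
2\int_F\Big(\int_{R_e}t\Big)\,de=\int_{\mathcal C}t(e')=\int_{\mathcal C}t(e)=2\int_F mt .
\]
Integrating \eqref{eq:c4} over $e$ and using the AM--GM inequality, we obtain
\[
\int_F m\ge\int_{\{m>0\}}\Big(\frac{4m^2}{t}+mt\Big)\ge4\int_F m^{3/2}.
\]
By convexity, the mean $\overline m$ of $m$ over $F$ satisfies $\overline m\ge4\overline m^{3/2}$. Thus $\overline m\le1/16$, as required.
\end{proof}

The bound $m(e)\le|P_e||Q_e|$ is related to the inequalities of Griffiths~\cite{Gr} for non-induced oriented $4$-cycles, and step~\eqref{eq:c4} adapts the usual Cauchy--Schwarz proof of Mantel's theorem.

\entry{Lower bound} $3/16$.
\entry{Construction} a uniformly random orientation of $K_{m,m}$. Each of its $\binom m2^2=(\frac38+o(1))\binom{2m}4$ cycles of length four is a copy with probability $1/2$.

\subsection{Graph 24}

\entry{Graph} two adjacent vertices, both sending arcs to two non-adjacent vertices.
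\entry{Upper bound} $3/8$.

\begin{proof}
Let $e(x,y)$ be the sum of $\mu(u)\mu(v)$ over the arcs $u\to v$ inside $N^-(x)\cap N^-(y)$. Then
\[
p(H_{24})=12\sum_{x\in V}\sum_{y\in M(x)}\mu(x)\mu(y)\,e(x,y).
\]
Take an optimal weighting with the fewest vertices of positive weight. Suppose that two distinct such vertices $r,s$ are non-adjacent, and move weight $\varepsilon\in[-\mu(r),\mu(s)]$ from $s$ to $r$. A monomial $\mu(u)\mu(v)\mu(x)\mu(y)$ above has more than one factor depending on $\varepsilon$ only if $x,y\in\{r,s\}$, and then it has exactly two. So $p(H_{24})$ is a polynomial of degree at most two in $\varepsilon$, and the coefficient of $\varepsilon^2$ is
\[
12\big(e(r,r)+e(s,s)-2e(r,s)\big)\ge0 .
\]
By convexity, one endpoint of the interval gives an optimal weighting with smaller support, a contradiction.

Hence the support is a tournament. Let $x_1\le\dots\le x_\ell$ be its weights. Each transitive triangle contributes $12$ times the product of its weights, with the weight of its sink taken twice. Therefore $p(H_{24})\le12f(x)$, where
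\[
f(x)=\sum_{i<j<k}x_ix_jx_k^2 .
\]

It remains to prove $f\le1/32$. Let $x$ now maximize $f$ over the whole probability simplex, with no condition on the order of the coordinates. Let $m$ be the first index with $x_1+\dots+x_m>1/2$. Then
\[
a=\sum_{i>m}x_i\le\tfrac12,\qquad b=\sum_{i<m}x_i\le\tfrac12,\qquad x_m>0 .
\]
For $k>m$ we have $x_k\sum_{i<k,\,i\ne m}x_i\le x_k(a+b-x_k)\le(a+b)^2/4$. So Lemma~\ref{lem:lagrange} gives
\[
4f(x)=2x_m\sum_{i<j<m}x_ix_j+\sum_{k>m}x_k^2\sum_{i<k,\,i\ne m}x_i\le x_mb^2+\frac{a(a+b)^2}4 .
\]
Both $2b$ and $a+b$ are at most $b+\frac12$, and $x_m+a=1-b$. Consequently
\[
32f(x)\le(2-2b)\big(b+\tfrac12\big)^2\le1,
\]
where the last step is the AM--GM inequality for three numbers with sum $3$.
\end{proof}

The reduction to a tournament is the symmetrization used in~\cite{BS,Hu,BGK}, written in the weighted form of Motzkin and Straus~\cite{MS}. Sorting the weights also follows Huang~\cite{Hu}. The inequality $12f\le3/8$ amounts to the packing density of the permutation $1243$, found by Albert, Atkinson, Handley, Holton, and Stromquist~\cite{AAHHS}; the median argument gives a direct proof of it.

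\entry{Lower bound} $3/8$.
\entry{Construction} a tournament on $m$ vertices sending all arcs to an independent set of $m$ vertices. This gives $\binom m2^2$ copies.

\subsection{Graph 25}

\entry{Graph} a directed triangle with one vertex replaced by two non-adjacent twins.
\entry{Upper bound} $4/9$.

\begin{proof}[Proof (after \cite{BGK})]
Each twin has one out-neighbor, one in-neighbor, and one non-neighbor among the other three vertices. The expected number of such vertices in the sample is $24\int_V d^+d^-d'\le24/27$, by the AM--GM inequality. Hence $2p(H_{25})\le8/9$.
\end{proof}

\entry{Lower bound} $4/9$.
\entry{Construction} a directed triangle with each vertex replaced by $m$ independent vertices. This gives $3m^2\binom m2=(\frac49+o(1))\binom{3m}4$ copies.

\subsection{Graph 29}

\entry{Graph} the strongly connected tournament on four vertices.
\entry{Upper bound} $1/2$.

\begin{proof}[Proof (after \cite{BGK})]
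The graph $H_{29}$ has exactly two directed triangles. The expected number of directed triangles in the sample is $4\cyc(V)$, which is at most $1$ by Lemma~\ref{lem:cyc}.
\end{proof}

\entry{Lower bound} $1/2$.
\entry{Construction} the tournament on $\mathbb Z_n$, $n$ odd, with $i\to i+j$ for $1\le j<n/2$. It is regular, so it has $(n^3-n)/24$ directed triangles. All its in- and out-neighborhoods are transitive, so adding any vertex to a directed triangle gives $H_{29}$. Thus there are $(n-3)(n^3-n)/48$ copies.

\section{Restricted host graphs}\label{sec:restricted}

The two upper bounds in this section need an assumption on the host graph, so they are weaker than the corresponding computer-assisted results of~\cite{BGK}.

\subsection{Graph 8}

\entry{Graph} the alternating path $1\to2\leftarrow3\to4$.
\entry{Upper bound} $81/512$, for hosts in which every vertex is a source or a sink.

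\begin{proof}
Split the $n$ vertices into $k$ sources and $\ell$ sinks. Let $A$ be the $k\times\ell$ zero-one matrix of arcs and $\sigma$ its largest singular value. Then
\begin{align*}
N(H_8,G)&=\sum_{a,b,c,d}A_{ab}A_{cb}A_{cd}(1-A_{ad})
=\mathbf 1^{\mathsf T}AA^{\mathsf T}A\mathbf 1-\operatorname{tr}\big((AA^{\mathsf T})^2\big)\\
&\le\sigma^3\sqrt{k\ell}-\sigma^4\le\sigma^3\Big(\frac n2-\sigma\Big)\le\frac{27}{256}\Big(\frac n2\Big)^4=\frac{81}{512}\cdot\frac{n^4}{24}.\qedhere
\end{align*}
\end{proof}

This is a bipartite analogue of the bound of Basit, Granet, Horsley, K\"undgen, and Staden~\cite{BGHKS} for $4$-cycles with three red edges and one blue edge.

\entry{Lower bound} $81/512$.
\entry{Construction} take $k=\ell=n/2$ and let the entries of $A$ be $1$ independently with probability $3/4$. The expected number of copies is $(\frac{27}{256}+o(1))(n/2)^4$.

\subsection{Graph 10}

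\entry{Graph} the star whose center has two out-neighbors and one in-neighbor.
\entry{Upper bound} $81/400$, for hosts whose underlying graph is triangle-free.

\begin{proof}
Put $\lambda=27/1600$, so that $\lambda>1/64$. We first check that
\begin{equation}\label{eq:star}
bc\,(a^2+c^2/4)\le\lambda\qquad\text{if } a,b,c\ge0,\quad a+b+c=1,\quad c\le\tfrac12 .
\end{equation}
The left side vanishes if $bc=0$. It is $(1-c)c^3/4\le\frac1{64}$ if $a=0$, and $\frac1{64}-\frac a2(a-\frac14)^2$ if $c=\frac12$. At an interior maximum the three partial derivatives agree, which gives $2ac=a^2+3c^2/4$ and $2ab=a^2+c^2/4$. The solutions are the boundary point $(\frac14,\frac14,\frac12)$ and the point $(\frac9{20},\frac14,\frac3{10})$, where the value is $\lambda$. This proves~\eqref{eq:star}.

Define
\[
\pi(t)=\begin{cases}-\lambda/t,&0<t\le\frac12,\\ \lambda/(1-t)-(1-t)^2/4,&\frac12<t<1.\end{cases}
\]
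This function is increasing, because both pieces are and $-2\lambda<2\lambda-\frac1{16}$. Use the uniform weighting. Every non-isolated vertex, with $a=d^+$, $b=d^-$, $d=a+b$, and $c=1-d$, satisfies
\begin{equation}\label{eq:price}
a^2b\le\lambda+b\,\pi(d)-a\,\pi(1-d).
\end{equation}
Indeed, for $d\le1/2$ we have $\pi(1-d)\le\lambda/d-d^2/4$, so the right side is at least $ad^2/4\ge a^2b$. For $d>1/2$ it equals $\lambda/c-bc^2/4$, and \eqref{eq:star} applies. Integrating \eqref{eq:price} gives
\[
\int_V(d^+)^2d^-\le\lambda+\sum_{u\to w}\mu(u)\mu(w)\big(\pi(d(w))-\pi(1-d(u))\big).
\]
As there are no triangles, $d(w)\le1-d(u)$ for each arc $u\to w$, so no term of the sum is positive. Hence $p(H_{10})\le12\int_V(d^+)^2d^-\le12\lambda=81/400$.
\end{proof}

The optimization in \eqref{eq:star} corresponds to the one that appears for larger stars in~\cite{HMNW}.

\entry{Lower bound} $81/400$.
\entry{Construction} blow up a directed $4$-cycle with consecutive weights $\frac3{20},\frac14,\frac3{20},\frac14$, and add an independent set of weight $\frac15$ receiving all arcs from the two smaller parts. The graph is bipartite, and its limit density is $12\big(\frac3{10}(\frac9{20})^2\frac14+\frac12(\frac3{20})^3\big)=\frac{81}{400}$.

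\end{document}
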